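\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notations}[theorem]{Notations}
\newtheorem{facts}[theorem]{Facts}

\newcommand{\str}{\operatorname{str}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\het}{\operatorname{ht}}

\setlist[enumerate,1]{label=(\roman*)}

\begin{document}

\title{A short proof of explicit Stillman bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caviglia, Liang and Meng bounded the projective dimension of an ideal generated by a given number of forms of degree at most $d$ by an explicit expression with $d^2+d-2$ Knuth arrows.

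We give a short proof of their theorem, over any field, which uses only textbook commutative algebra and lowers the number of arrows to $d-1$. It consists of one Taylor expansion and the minimization of one integer weight. The same argument proves the small subalgebra theorem of Ananyan and Hochster, for which we show that $d-1$ arrows are necessary.
\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be a homogeneous ideal of a polynomial ring $R=K[x_1,\dots,x_N]$ over a field. Hilbert's syzygy theorem gives $\pd(R/I)\le N$. Stillman \cite{PS} asked for a bound that involves only the number and the degrees of the generators of $I$. Ananyan and Hochster \cite{AH1} proved that one exists, by placing the generators in a \emph{small subalgebra}, that is, a subalgebra generated by a regular sequence of forms of bounded length. Other proofs are due to Erman, Sam and Snowden \cite{ESS} and to Draisma, Laso\'n and Leykin \cite{DLL}. None of these three papers gives a formula for the bound.

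Explicit bounds in degree at most $4$ appear in \cite{AH2}, and \cite{GMM} has a recent table of known values. For arbitrary degree, Caviglia, Liang and Meng \cite{CLM} obtained a bound in terms of Knuth arrows by following the induction of \cite{AH1} quantitatively.

The length of their proof has two sources. First, one must know how much strength makes a list of forms a regular sequence. In \cite{AH1,CLM} this threshold comes from an induction on the degree through five interlocking functions, and it depends on bounds for small subalgebras and for generators of prime ideals in lower degree. Second, one must count the forms that appear when forms of small strength are repeatedly replaced by their factors. In \cite{CLM} this is done by comparing a chain of recurrence relations.

We replace the first part by a direct proof of a linear threshold (Proposition \ref{threshold}), and the second by a single weight that drops at each replacement (Lemma \ref{drop}). The result is the following theorem, whose outer inequality is the main theorem of \cite{CLM}. Chains of arrows are evaluated from the right.

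\begin{headthm}(See Theorem \ref{main})\label{A}
Let $K$ be any field, $d\ge 2$ and $\tilde d=d+1$. Let $I$ be generated by a graded subspace $V=V_1\oplus\dots\oplus V_d$ of $R$, and put $\sigma=\max\{2,\dim V_1,\dots,\dim V_d\}$. Then
\[
\pd(R/I)\ \le\ \tilde d\uparrow^{d-1}(2d\sigma)\ \le\ \tilde d\uparrow^{d^2+d-2}\tilde d\uparrow\sigma .
\]
\end{headthm}

The argument also yields counterparts of parts (ii)--(vi) of \cite[Theorem B]{CLM}. We do not revisit the two remaining applications in that paper, which concern the generators and the regularity of prime ideals.

\begin{headthm}\label{B}
Let $K$ be algebraically closed, let $\eta\ge0$, and keep the notation of Theorem \ref{A}.
\begin{enumerate}
\item (See Theorem \ref{small}) $V$ lies in the algebra generated by an $R_\eta$-sequence of at most $\tilde d\uparrow^{d-1}(2d\sigma+\eta)$ forms of degree at most $d$.
\item (See Theorem \ref{strong}) If for each $e$ every form in $V_e$ has strength at least $(e-1)(\dim V+\eta)$, then every homogeneous basis of $V$ is an $R_\eta$-sequence. In particular, a form of degree $d$ and strength at least $(d-1)(\eta+1)$ defines a hypersurface satisfying $R_\eta$.
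\item (See Theorem \ref{partials}) The partial derivatives of a form of degree $d$ and strength at least $(d-1)(h+1)$ do not lie in an ideal generated by $h$ forms.
\item (See Theorem \ref{modules}) The cokernel of an $m\times n$ matrix of polynomials of degree at most $d$ has projective dimension at most $\tilde d\uparrow^{d-1}(2dmn)$.
\end{enumerate}
\end{headthm}

The number of arrows in part (i) is the correct one.

\begin{headthm}(See Theorem \ref{lower})\label{C}
For $d\ge2$ and $\sigma\ge 1$ there are $d-1$ linear forms and $\sigma$ forms of degree $d$, in some polynomial ring, which lie in no subalgebra generated by a regular sequence of fewer than $2\uparrow^{d-1}\sigma$ forms.
\end{headthm}

Theorem \ref{C} limits the method of small subalgebras and is not a lower bound for projective dimension. For fixed $d$, the projective dimension is conjectured to be bounded by a polynomial in the number of generators \cite[Conjecture 11.4]{AH2}.

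The ideas we use have clear precedents. Expanding a form about a general point of its singular locus, in order to bound its strength, goes back to Schmidt \cite{Sch}. The closest result to our Lemma \ref{taylor} is the version of Schmidt's theorem given by Kazhdan, Lampert and Polishchuk \cite[Appendix A]{KLP}: under a restriction on the characteristic, the strength of a form of degree $d$ is at most $d-1$ times the codimension of its singular locus. Consequences for systems of forms, obtained through the Jacobian matrix, can be found in \cite{LZ,BL}. Lemma \ref{taylor} adapts this idea so that it treats several forms of different degrees at once and takes no derivatives, which makes it valid in every characteristic. The replacement of a form by its factors and the final flatness argument are those of \cite{AH1}. A similar replacement process is used by Green and Tao \cite{GT}, and such processes are known to produce bounds of Ackermann type \cite{BHT}. The use of Knuth arrows for Stillman bounds comes from \cite{CLM}.

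Section 2 fixes notation and lists the standard facts we need. Section 3 establishes the reduction step, and Section 4 counts its effect; these two sections contain the whole proof of Theorem \ref{A}. Section 5 completes the proof of Theorem \ref{B}, and Section 6 proves Theorem \ref{C}.

\section{Notation}

\begin{notations}
\begin{enumerate}
\item The field $K$ is algebraically closed unless we say otherwise, and $R=K[x_1,\dots,x_N]$ has the standard grading. A \emph{form} is a nonzero homogeneous polynomial of positive degree.
\item A \emph{list} is a finite sequence $L$ of forms, with repetitions allowed. The subalgebra it generates is $K[L]$.
\item Let $\eta\ge0$. A ring satisfies $R_\eta$ if its localizations at primes of height at most $\eta$ are regular. A list $f_1,\dots,f_n$ is an \emph{$R_\eta$-sequence} if it is a regular sequence and $R/(f_1,\dots,f_m)$ satisfies $R_\eta$ for all $m\le n$.
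\item For a function $g$, we write $g^m$ for its $m$-fold composite.
\end{enumerate}
\end{notations}

\begin{definition}[\cite{AH1}]
A homogeneous polynomial $F$ of degree $e\ge1$, possibly zero, has a \emph{$k$-collapse} if it is a sum of at most $k$ products $GH$, where $G,H$ are forms with $\deg G+\deg H=e$. The \emph{strength} $\str(F)$ of a form is the supremum of those $k$ for which it has no $k$-collapse.
\end{definition}

Besides Hilbert's Nullstellensatz and syzygy theorem, the proof of Theorem \ref{A} uses the following facts; see \cite{Eis,Mat}.

\begin{facts}\label{facts}
Let $f_1,\dots,f_n$ be forms, let $J$ be the ideal they generate, and let $P\supseteq J$ be a prime ideal.
\begin{enumerate}
\item $R_P$ is a regular local ring, so $PR_P/P^2R_P$ has dimension $\het P$ over the residue field. If the $f_i$ are linearly independent in this space, then $R_P/JR_P$ is regular.
\item (Krull) $\het P\le n+\het(P/J)$.
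\item The $f_i$ form a regular sequence if and only if $\het J=n$. In that case $K[f_1,\dots,f_n]$ is a polynomial ring in $n$ variables and $R$ is free over it. (Extend the $f_i$ to a homogeneous system of parameters and use that $R$ is Cohen--Macaulay.)
\end{enumerate}
\end{facts}

\section{The reduction step}

In this section we show that a list which is not an $R_\eta$-sequence has a member that can be traded for a few forms of lower degree.

\begin{lemma}\label{taylor}
Let $f_1,\dots,f_n$ be forms in a prime ideal $P$ of height $c$, and suppose they are linearly dependent in $PR_P/P^2R_P$. Then for some $e$, a nontrivial $K$-linear combination of the $f_i$ of degree $e$ has a $c(e-1)$-collapse.
\end{lemma}

\begin{proof}
Choose $u_1,\dots,u_c\in P$ that generate $PR_P$. Clearing denominators, we find $t\in R\setminus P$ and $h_{ij}\in R$ with
\[
tf_i=\sum_{j=1}^c h_{ij}u_j\qquad(1\le i\le n).
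\]
The $u_j$ give a basis of $PR_P/P^2R_P$, so by hypothesis the $n\times n$ minors of $(h_{ij})$, if there are any, lie in $P$. By the Nullstellensatz, $P$ has a zero $z\in K^N$ with $t(z)\ne0$. The scalar matrix $(h_{ij}(z))$ has rank less than $n$. Hence there are $\lambda_1,\dots,\lambda_n\in K$, not all zero, such that every $h_j=\sum_i\lambda_ih_{ij}$ vanishes at $z$.

Now expand about $z$. In $K[[x_1,\dots,x_N]]$ we have
\begin{equation}\label{series}
\sum_{i=1}^n\lambda_if_i(z+x)=\sum_{j=1}^cU_jH_j,\qquad\text{where}\quad U_j=u_j(z+x),\quad H_j=\frac{h_j(z+x)}{t(z+x)},
\end{equation}
and all the $U_j$ and $H_j$ have constant term zero. Let $e$ be the largest degree of an $f_i$ with $\lambda_i\neq0$. Since $f_i(z+x)$ is $f_i(x)$ plus terms of lower degree, the degree $e$ part of \eqref{series} reads
\[
\sum_{\deg f_i=e}\lambda_if_i=\sum_{j=1}^c\sum_{k=1}^{e-1}(U_j)_k\,(H_j)_{e-k},
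\]
where $(\cdot)_k$ denotes the homogeneous component of degree $k$. This is the required collapse.
\end{proof}

\begin{proposition}\label{threshold}
If a list $f_1,\dots,f_n$ is not an $R_\eta$-sequence, then for some $e$, a nontrivial $K$-linear combination of its members of degree $e$ has an $(e-1)(n+\eta)$-collapse.
\end{proposition}

\begin{proof}
Suppose there is no such combination. By Lemma \ref{taylor}, for every $m\le n$ and every prime $P\supseteq(f_1,\dots,f_m)$ of height at most $n+\eta$, the forms $f_1,\dots,f_m$ are linearly independent in $PR_P/P^2R_P$. By Fact \ref{facts}(ii), this applies whenever $P/(f_1,\dots,f_m)$ has height at most $\eta$. So $R/(f_1,\dots,f_m)$ satisfies $R_\eta$, by Fact \ref{facts}(i). It also applies to the minimal primes of $(f_1,\dots,f_n)$, which therefore have height $n$. Thus the list is a regular sequence, and hence an $R_\eta$-sequence.
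\end{proof}

In the situation of Proposition \ref{threshold}, delete from the list one member that has a nonzero coefficient in the combination, and append all the factors in the collapse. The deleted form lies in the algebra generated by the new list. So every list $L$ that is not an $R_\eta$-sequence admits a reduction in the following sense.

\begin{definition}\label{reduction}
Fix $\eta\geq 0$. A \emph{reduction} of a list $L$ of length $n$ is a list $L'$ with $K[L]\subseteq K[L']$ that is obtained by deleting one form, say of degree $e$, and appending at most $2(e-1)(n+\eta)$ forms of degree less than $e$.
\end{definition}

\section{Upper bound in terms of Knuth arrows}

\begin{definition}[Knuth arrows]
Fix an integer $b\ge2$. Define functions $g_k$ on the positive integers by
\[
g_0(r)=br,\qquad g_{k+1}(r)=g_k^r(1),
\]
and write $b\uparrow^kr=g_k(r)$. Thus $b\uparrow r=g_1(r)=b^r$, and $b\uparrow^2r$ is a tower of $r$ copies of $b$.
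\end{definition}

\begin{lemma}\label{arrows}
Each $g_k$ is strictly increasing and satisfies $g_k(r)>r$. For $m,r\ge1$ we have $g_k^m(r)\le g_{k+1}(m+r-1)$. In particular, $g_k\le g_{k+1}$.
\end{lemma}

\begin{proof}
The first assertion is clear for $g_0$. If it holds for $g_k$, then $1<g_k(1)<g_k^2(1)<\cdots$, which proves it for $g_{k+1}$. The same chain shows that $r\le g_k^{r-1}(1)$, and applying $g_k^m$ gives the second assertion.
\end{proof}

For the rest of this section we fix $d\ge2$ and $\eta\ge0$, take $b=\tilde d=d+1$, and consider only lists of forms of degree at most $d$.

\begin{definition}
Let $L$ be a list of length $n$ with $\delta_i$ members of degree $i$, and put $s=n+\eta+1$. The \emph{weight} of $L$ is the positive integer
\[
W(L)=g_{d-2}^{2\delta_d}\circ\dots\circ g_1^{2\delta_3}\circ g_0^{2\delta_2}(s).
\]
Note that $W(L)\ge s>n$.
\end{definition}

\begin{lemma}\label{drop}
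If $L'$ is a reduction of $L$, then $W(L')<W(L)$.
\end{lemma}

\begin{proof}
Let $e$ be the degree of the deleted form, and use primes for the data of $L'$. We have $s\ge2$ and
\[
s'\le (s-1)+2(e-1)(s-1)=(2e-1)(s-1).
\]
If $e=1$, then $s'<s$ and $\delta_2,\dots,\delta_d$ do not change, so the claim holds.

Let $e\ge2$. Put $w=g_{e-3}^{2\delta_{e-1}}\circ\dots\circ g_0^{2\delta_2}(s)$, which means $w=s$ when $e=2$, and define $w'$ likewise for $L'$. Since $\delta'_e=\delta_e-1$ and $\delta_i'=\delta_i$ for $i>e$, there is one strictly increasing function $G$ with
\[
W(L)=G\bigl(g_{e-2}^2(w)\bigr),\qquad W(L')=G(w').
\]
As $w\ge s$, it is enough to show that $w'<g_{e-2}^2(s)$.

For $e=2$ we have $w'=s'<3s\le g_0(s)<g_0^2(s)$. For $e\ge3$, the inequalities $3(2d-1)\le(d+1)^2$ and $s-1\le(d+1)^{s-2}$ give
\[
3s'\le (d+1)^s=g_1(s)\le g_{e-2}(s).
\]
Moreover $w'$ arises from $s'$ by applying at most $2s'$ functions, each bounded by $g_{e-3}$. By Lemma \ref{arrows},
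\[
w'\le g_{e-3}^{2s'}(s')<g_{e-2}(3s')\le g_{e-2}^2(s).\qedhere
\]
\end{proof}

\begin{theorem}\label{small}
Let $\sigma\ge1$, and let $V=V_1\oplus\dots\oplus V_d$ be a graded subspace of $R$ with $\dim V_i\le\sigma$ for all $i$. Then $V$ lies in the algebra generated by an $R_\eta$-sequence of at most $\tilde d\uparrow^{d-1}(2d\sigma+\eta)$ forms of degree at most $d$.
\end{theorem}

\begin{proof}
Among the lists $L$ with $V\subseteq K[L]$, choose one of least weight. By Lemma \ref{drop} it has no reduction, so it is an $R_\eta$-sequence. Its length is less than $W(L)\le W(L_0)$, where $L_0$ is a homogeneous basis of $V$.

For $L_0$ we have $s\le d\sigma+\eta+1\le(d+1)^{\sigma+\eta}=g_0^{\sigma+\eta}(1)$, and $W(L_0)$ arises from $s$ by applying at most $2(d-1)\sigma$ functions, each bounded by $g_{d-2}$. Therefore
\[
W(L_0)\le g_{d-2}^{2(d-1)\sigma+\sigma+\eta}(1)\le g_{d-1}(2d\sigma+\eta).\qedhere
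\]
\end{proof}

\begin{theorem}\label{main}
Let $K$ be any field and $\sigma\ge2$. If $I$ is generated by a graded subspace $V=V_1\oplus\dots\oplus V_d$ of $R$ with $\dim V_i\le\sigma$ for all $i$, then
\[
\pd(R/I)\ \le\ \tilde d\uparrow^{d-1}(2d\sigma)\ \le\ \tilde d\uparrow^{d^2+d-2}\tilde d\uparrow\sigma .
\]
\end{theorem}

\begin{proof}
Extending the field does not change the projective dimension, so we may take $K$ algebraically closed. Let $L$ be the regular sequence given by Theorem \ref{small} with $\eta=0$, let $B\le\tilde d\uparrow^{d-1}(2d\sigma)$ be its length, and put $S=K[L]$. By Fact \ref{facts}(iii) and the syzygy theorem, $S/VS$ has a free resolution over $S$ of length at most $B$. Since $R$ is free over $S$, tensoring with $R$ turns it into a free resolution of $R/I$. This proves the first inequality.

The second follows from Lemma \ref{arrows}, because $d-1\le d^2+d-2$ and
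\[
2d\sigma\le 4d(\sigma-1)\le(d+1)^2(d+1)^{\sigma-2}=\tilde d\uparrow\sigma.\qedhere
\]
\end{proof}

\section{Other related bounds}

Here we prove parts (ii)--(iv) of Theorem \ref{B}. As before, $d\ge2$ and $\eta\ge0$.

\begin{theorem}\label{strong}
Let $V=V_1\oplus\dots\oplus V_d$ have dimension $n$, and suppose that for each $e$ every form in $V_e$ has strength at least $(e-1)(n+\eta)$. Then every homogeneous basis of $V$ is an $R_\eta$-sequence. In particular, if $F$ is a form of degree $d$ with $\str(F)\ge(d-1)(\eta+1)$, then $R/FR$ satisfies $R_\eta$.
\end{theorem}

\begin{proof}
A nontrivial combination of basis elements of degree $e$ is a form in $V_e$, so it has no $(e-1)(n+\eta)$-collapse. Apply Proposition \ref{threshold}.
\end{proof}

\begin{theorem}\label{partials}
Let $F$ be a form of degree $d$ with $\str(F)\ge(d-1)(h+1)$. Then no ideal generated by $h$ forms contains all the partial derivatives of $F$.
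\end{theorem}

\begin{proof}
Suppose $J$ is such an ideal, and let $P$ be a minimal prime of $J+FR$. Then $\het P\le h+1$. By the Jacobian criterion over the perfect field $K$, the ring $R_P/FR_P$ is not regular, so $F\in P^2R_P$. Lemma \ref{taylor} now gives $F$ a $(d-1)(h+1)$-collapse, a contradiction.
\end{proof}

\begin{theorem}\label{modules}
Let $M$ be the cokernel of an $m\times n$ matrix whose entries are polynomials of degree at most $d$, not necessarily homogeneous. Then $\pd(M)\le\tilde d\uparrow^{d-1}(2dmn)$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{small}, with $\sigma=mn$ and $\eta=0$, to the span of the homogeneous components of positive degree of the entries. The matrix is then defined over a polynomial subring $S$ in at most $\tilde d\uparrow^{d-1}(2dmn)$ variables over which $R$ is free. Resolve its cokernel over $S$ and tensor with $R$.
\end{proof}

\section{A lower bound for small subalgebras}

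In this section the base of the arrows is $b=2$. We call a subalgebra of a polynomial ring \emph{admissible} if it is generated by a regular sequence of forms.

\begin{lemma}\label{modout}
Let $S\subseteq R$ be admissible and contain the variables $x_1,\dots,x_r$. Let $\bar S$ be its image in $\bar R=R/(x_1,\dots,x_r)$.
\begin{enumerate}
\item $\bar S$ is admissible, and a linear form whose image lies in $\bar S$ belongs to $S$.
\item If $q_1,\dots,q_r\in R$ and $\sum x_iq_i\in S$, then the image of each $q_i$ lies in $\bar S$.
\end{enumerate}
\end{lemma}

\begin{proof}
After a change of basis among the linear generators of $S$, we may assume that its generating regular sequence begins with $x_1,\dots,x_r$. This gives (i). Since $R$ is free over $S$, we have $(x_1,\dots,x_r)R\cap S=(x_1,\dots,x_r)S$. So in (ii) we can write $\sum x_iq_i=\sum x_ip_i$ with $p_i\in S$. Comparing the terms of degree one in $x_1,\dots,x_r$ shows that $q_i$ and $p_i$ have the same image in $\bar R$.
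\end{proof}

Let $X\subseteq Y$ be finite sets of variables. We say that a list $L$ in $K[Y]$ \emph{forces $Y$ from $X$} if, in every polynomial ring whose variables include $Y$, each admissible subalgebra containing $X$ and $L$ contains $Y$. If $L$ forces $Y$ from $X$ and $L'$ forces $Y'$ from $Y$, then the two lists together force $Y'$ from $X$.

\begin{lemma}\label{force}
Let $e\ge2$ and $m,r\ge1$, and let $X$ be a set of $e-2+r$ variables. Then some list of $m$ forms of degree $e$ forces from $X$ a set of at least $e-2+g_{e-2}^m(r)$ variables.
\end{lemma}

\begin{proof}
We use induction on $e$. For each $e$ it suffices to treat $m=1$, since the general case follows by iteration. Write $X=X_0\sqcup\{x_1,\dots,x_r\}$ with $|X_0|=e-2$.

If $e=2$, take new variables $y_1,\dots,y_r$. By Lemma \ref{modout}, the form $\sum x_iy_i$ forces from $X$ the set of all $x_i$ and $y_i$, which has $2r=g_0(r)$ elements.

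Let $e\ge3$. By induction, there are forms $q_1,\dots,q_r$ of degree $e-1$ that force from $X_0$ a set $Y_0$ with
\[
|Y_0|\ge e-3+g_{e-3}^r(1)=e-3+g_{e-2}(r).
\]
After renaming variables, we may assume that $Y_0$ contains none of the $x_i$. Let $S$ be an admissible subalgebra containing $X$ and $\sum x_iq_i$. By Lemma \ref{modout}, $\bar S$ is admissible and contains $X_0$ and the $q_i$, hence $Y_0$. By part (i) of that lemma, $S$ contains $Y_0$ too. So $\sum x_iq_i$ forces $Y_0\sqcup\{x_1,\dots,x_r\}$ from $X$, and this set has at least $e-2+g_{e-2}(r)$ elements.
\end{proof}

\begin{theorem}\label{lower}
For $d\ge2$ and $\sigma\ge1$ there are $d-1$ variables and $\sigma$ forms of degree $d$, in some polynomial ring, such that every regular sequence of forms whose algebra contains them has length at least $2\uparrow^{d-1}\sigma$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{force} with $e=d$, $m=\sigma$ and $r=1$. The algebra then contains at least $g_{d-2}^\sigma(1)=2\uparrow^{d-1}\sigma$ variables, so it needs at least that many linear generators.
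\end{proof}

\end{document}
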